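# Inversion symmetry breaking and the rigidity of Fermi surfaces under interacting quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inversion-breaking invariants of free fermion lattices are known to be conserved by translation-invariant quadratic quenches. We show that they agree on any two quasifree ground states connected by a translation-invariant *interacting* quench, even when gapped interacting ancillas are allowed. We then drop translation symmetry and determine exactly what survives. In dimension $d\ge2$, two metals with regular Fermi surfaces are connected if and only if their Fermi surfaces agree up to translations of the sheets and carry isomorphic bundles of zero modes. In particular, a Fermi pocket without a centre of symmetry cannot be made inversion symmetric by any local unitary. For interacting ground states, we prove a gap bound in terms of the invariants and the non-Gaussianity of the state, and show that it is sharp up to a constant.

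## I. Introduction

Two ground states are commonly placed in the same phase when a local unitary evolution of finite duration takes one to the other [1]. For gapped free fermions, interactions can connect states that no quadratic evolution connects [2]. In this paper we treat metals. We classify them up to the addition of gapped states, and find that interactions create no new connections between them.

Our starting point is a theorem of Kádár [3], which builds on Refs. [4,5]. It concerns the numbers

$$J_n=\operatorname{Im}\sum_{j}\langle b^{j\dagger}_0b^j_n\rangle ,\qquad n\in\mathbb Z^d,\tag{1}$$

in the ground state of a translation-invariant quadratic Hamiltonian. They are unchanged by translation-invariant quadratic quenches, and they vanish if the model is gapped. We extend the first statement to interacting quenches, and find the complete invariants both with and without translation symmetry. We extend the second to interacting Hamiltonians in the form of an inequality.

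Fermi surfaces have been classified within band theory by K-theory [6,7]. With interactions, they have been studied through the anomalies of charge and translation symmetry [8,9], and related lattice symmetries are known to force long-range entanglement or gaplessness [10,11]. Our main classification assumes no symmetry. Entanglement also sees part of the Fermi surface [12,13], but the leading coefficient of the entropy [12] does not distinguish a Fermi sea from its inverted image. Rigorous bounds on momentum distributions at weak coupling were given in Ref. [14], whereas our gap bound holds at any coupling. We know of no earlier proof that the shape of a Fermi surface is invariant under interacting local unitaries.

Section II fixes the setting and describes the Fermi surface data. Section III opens with an example showing that Kádár's theorem does not carry over verbatim to interacting states. It then states and proves the main result, and ends with consequences for mean-field approximations.

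## II. Inversion symmetry in fermion lattices

### A. The model

We work on $\mathbb Z^d$ with $s$ modes per site, and write $b_x^j=(\gamma_{x,2j-1}+i\gamma_{x,2j})/2$. Majorana indices $(x,a)$ are abbreviated to $i,j$. For $f\in\ell^2$ put $\gamma(f)=\sum_if_i\gamma_i$, so that $\{\gamma(f)^\dagger,\gamma(g)\}=2\langle f,g\rangle$. All states vanish on odd operators, and tensor products are graded.

A function is *rapid* if it decays faster than every power. A matrix $M$ is *rapid*, or *summable*, if $\|M_{xy}\|\le\kappa(x-y)$ with $\kappa$ rapid, or summable, respectively.

A parity-preserving automorphism $\alpha$ is *local* if each $\alpha^{\pm1}(\gamma_{x,a})$ can be written as

$$\sum_{r\ge0}A_r,\qquad \|A_r\|\le a(r).\tag{2}$$

Here $A_r$ is odd and supported within distance $r$ of $x$, and $a$ is rapid and independent of $x$. Finite-depth circuits and quantum cellular automata are local. By the fermionic Lieb–Robinson bound [15], so is every finite-time evolution with bounded finite-range interactions.

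Local automorphisms form a group. Indeed, the graded commutator of $\alpha(A)$ with a distant $\gamma_j$ has the same norm as that of $A$ with $\alpha^{-1}(\gamma_j)$. This small norm bounds the error made by deleting from $\alpha(A)$ the monomials containing $\gamma_j$.

A state $\varphi$ is *short-range* if, for $A,B$ supported in disjoint finite sets $X,Y$,

$$|\varphi(AB)-\varphi(A)\varphi(B)|\le\epsilon_{XY}\|A\|\|B\|,\qquad \epsilon_{XY}=(|X||Y|)^p\,\epsilon(\operatorname{dist}(X,Y)),\tag{3}$$

with some $p$ and some rapid decreasing $\epsilon$. Unique gapped ground states of finite-range Hamiltonians are short-range [16].

We call $\omega$ and $\omega'$ **equivalent** if

$$(\omega\otimes\varphi)\circ\alpha=\omega'\otimes\varphi'\tag{4}$$

for some local $\alpha$ and some short-range states $\varphi,\varphi'$ of finitely many additional modes per site. The modes of a site may be relabelled. We call the states **translation-equivalent** if $\alpha,\varphi,\varphi'$ can be chosen translation invariant.

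### B. Two-point function of the ground state

The matrix $P_{ij}=\frac12\omega(\gamma_i\gamma_j)$ satisfies $0\le P\le1$ and $\overline P=P^T=1-P$. Every such matrix defines a quasifree state, and $\omega$ is pure and quasifree exactly when $P^2=P$ [17]. If $[H,\gamma(f)]=\gamma(hf)$ and $\ker h=0$, the ground state of $H$ is given by the projection onto $h>0$.

For translation-invariant states write $P_{xy}=P_{x-y}$ and $P(k)=\sum_rP_re^{-ik\cdot r}$. Integrals over the momentum torus $\mathbb T^d$ are normalized. Define

$$\nu(k)=\operatorname{tr}P(k)-s,\qquad \eta=\int\operatorname{tr}\,P(k)\big(1-P(k)\big)\,dk .$$

Since $P(-k)=1-\overline{P(k)}$, the function $\nu$ is odd. Expanding (1) in Majorana operators gives

$$J_n=\frac1{2i}\int\nu(k)e^{-ik\cdot n}\,dk .\tag{5}$$

The number $\eta$ vanishes exactly for pure quasifree states. Up to normalization it is the density of the non-Gaussianity measure of Ref. [18].

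### C. The Fermi surface and its inversion

A *sheet* is a compact connected real-analytic hypersurface $\Sigma\subset\mathbb T^d$ together with a choice of positive side. Near $\Sigma$, let $\theta_\Sigma$ be the indicator function of that side. The conjugate sheet $\Sigma^*$ is $-\Sigma$, with $\theta_{\Sigma^*}(-k)=1-\theta_\Sigma(k)$.

A translation-invariant pure quasifree state is **regular** if it has a finite set $\mathcal S$ of sheets, closed under conjugation, with the following data. Near each $\Sigma\in\mathcal S$ there is a smooth nonzero orthogonal projection $\Pi_\Sigma(k)$, with $\Pi_{\Sigma^*}(-k)=\overline{\Pi_\Sigma(k)}$, and:

- **(R1)** The projections of distinct sheets are orthogonal wherever both are defined.
- **(R2)** $P\,\Pi_\Sigma=\theta_\Sigma\Pi_\Sigma$ near $\Sigma$.
- **(R3)** Near each $k_0$, the function $P-\sum_{\Sigma\ni k_0}\theta_\Sigma\Pi_\Sigma$ is smooth.
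- **(R4)** No $\Sigma\in\mathcal S$ is mapped to itself by a nonzero translation, or to $\Sigma^*$ by any translation.

Conditions (R1)–(R3) hold for finite-range models, with or without pairing, whose zero modes are nondegenerate and have nonzero velocity. They also hold for number-conserving finite-range models whose bands at the Fermi level are isolated, up to spin degeneracy, and have nonzero velocity. Particle and hole sheets may then cross or coincide.

For $d\ge2$, condition (R4) is automatic for closed pockets. A compact hypersurface in $\mathbb R^d$ has no translation symmetry, and conjugation exchanges inside and outside.

Let $V_\Sigma$ be the bundle of zero modes over $\Sigma\in\mathcal S$, with fibre $\operatorname{ran}\Pi_\Sigma(k)$. For an arbitrary sheet $\Sigma$, we collect its translates into the bundle

$$\mathcal V_\Sigma(k)=\bigoplus_{q:\ \Sigma+q\in\mathcal S}V_{\Sigma+q}(k+q),\qquad k\in\Sigma .\tag{6}$$

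The sum is finite by (R4), and it may be empty.

Inversion is the map $I:b_x^j\mapsto ib^j_{-x}$ of Ref. [3]. It reverses the sign of $J_n$, and it reflects each sheet together with its positive side.

## III. The main result

For general states, $J_n$ is neither conserved by interacting quenches nor forced to vanish by a gap. Take the gapped chain of Ref. [3] with Bloch Hamiltonian $\sigma_z\sin k-\sigma_x\cos k$. Its up and down spins contribute $-\frac14$ and $+\frac14$ to $J_1$. Add two empty gapped modes $c,c'$ per site, and apply

$$\prod_x\exp\Big[\frac{i\pi}2\,b^{\downarrow\dagger}_xb^\downarrow_x\,(c_x^\dagger c_x'^\dagger+c'_xc_x)\Big].$$

This records the occupation of each down mode and so removes the down-spin contribution. The up spins are unaffected, and the new modes contribute nothing because their parity on each site is fixed. The result is the unique gapped ground state of a translation-invariant nearest-neighbour Hamiltonian, and it has $J_1=-\frac14$.

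The following statements do hold.

**Main result.** *Let $\omega,\omega'$ be translation-invariant pure quasifree states.*

*(i) If they are translation-equivalent, then $J_n=J_n'$ for all $n$. Regular states in $d\ge2$ are translation-equivalent if and only if $\mathcal S=\mathcal S'$ and $V_\Sigma\cong V'_\Sigma$ for every $\Sigma\in\mathcal S$.*

*(ii) Regular states in $d\ge2$ are equivalent if and only if $\mathcal V_\Sigma\cong\mathcal V'_\Sigma$ for every sheet $\Sigma$.*

*When the criterion in (i) or (ii) is met, a quadratic quench with rapid couplings and gapped quasifree ancillas suffices.*

*(iii) Let $H$ be any periodic, parity-preserving, finite-range Hamiltonian, whose dynamics $\tau_t$ obeys*

$$\|\{\gamma_{x,a},\tau_t(\gamma_{y,b})\}\|\le c\,(e^{v|t|}-1)\,e^{-|x-y|},\qquad x\neq y.\tag{7}$$

*Consider a periodic ground state in which every odd excitation costs energy at least $\Delta>0$, and compute $J_n$ and $\eta$ in its translation average. Then*

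$$|J_n|\le\frac\eta2\Big(1+\frac{Cv}{|n|\Delta}\Big),\qquad n\ne0,\tag{8}$$

*where $C$ depends only on $c,d,s$. The order $\eta/\Delta$ is optimal.*

Every Hamiltonian in (iii) satisfies (7) for some $c,v$ [15]. Kádár's theorem corresponds to (i) with a quadratic $\alpha$ and no ancillas, and to (iii) with $\eta=0$.

A complex vector bundle over a circle is determined by its rank. Over a closed oriented surface it is determined by its rank and Chern number. Part (ii) therefore gives explicit lists of invariants:

- In $d=2$, the phase of a metal is the list of its Fermi curves up to translation, with their positive sides and multiplicities.
- In $d=3$, each shape also carries a total Chern number.

For nondegenerate zero modes, $\nu$ jumps by one across each sheet and so determines $\mathcal S$. For such models in $d=2$, part (i) says that the $J_n$ are *complete* invariants of translation-equivalence.

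The classification does not cover Dirac points or van Hove singularities at the Fermi level. The invariance of $J_n$ and part (iii) need no regularity assumption.

Section III.A proves the invariance of $J_n$. Sections III.B and III.C prove the two directions of the classification, and Sec. III.D proves (iii).

### A. Method of the one-particle component

We show that, up to summable errors, an interacting $\alpha$ acts on correlations through a single-particle matrix. Write $\Omega=\omega\otimes\varphi$. For odd $A$ define

$$z_i(A)=\tfrac12\Omega(\{\gamma_i,A\}),$$

where $i$ runs over the modes of $\omega$ only.

**Lemma 1.** *Let $A,B$ be odd and supported in disjoint finite sets $X,Y$. Put $g=2\sum_{i\in X,j\in Y}|P_{ij}|$. Then*

$$\Big|\Omega(AB)-2\sum_{i,j}z_i(A)P_{ij}z_j(B)\Big|\le\Big[\tfrac12g^2+(1+g)\epsilon_{XY}\Big]\|A\|\|B\|.\tag{9}$$

*Proof.* We use the standard device of interpolating the covariance. Restrict $P$ to $X\cup Y$, and multiply the blocks between $X$ and $Y$ by $t\in[0,1]$. The result is a convex combination of $P$ and its conjugate by the sign change on $Y$. It therefore defines a quasifree state $\omega_t$. Put $\Omega_t=\omega_t\otimes\varphi$.

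For operators of definite parity, let

$$\partial^R_iA=\tfrac12[A,\gamma_i]_\pm,\qquad \partial^L_jB=\tfrac12[\gamma_j,B]_\pm$$

be graded commutators. They delete one Majorana operator from the right or the left of a monomial, and they do not increase norms. Differentiating the Pfaffians in Wick's theorem gives

$$\frac d{dt}\Omega_t(AB)=2\sum_{i\in X,\,j\in Y}P_{ij}\,\Omega_t(\partial^R_iA\;\partial^L_jB).\tag{10}$$

Applying (10) twice bounds the second derivative by $g^2\|A\|\|B\|$.

At $t=0$ the quasifree factor is a product over $X$ and $Y$. Hence $\Omega_0(A'B')=\varphi(\mathbb EA'\,\mathbb EB')$ for any $A',B'$ supported there, where $\mathbb E$ is the partial expectation in $\omega$. Since $\mathbb E$ is a contraction, (3) gives

$$|\Omega_0(A'B')-\Omega(A')\Omega(B')|\le\epsilon_{XY}\|A'\|\|B'\|.$$

Apply this to $\Omega_0(AB)$ and to each term of (10) at $t=0$. We have $\Omega(A)=0$, $\Omega(\partial^R_iA)=z_i(A)$ and $\Omega(\partial_j^LB)=z_j(B)$. Taylor's formula now gives (9). ∎

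Without an ancilla, (10) gives $|\omega(AB)-\omega(A)\omega(B)|\le g\|A\|\|B\|$. A quasifree state with rapid $P$ is therefore short-range.

**Lemma 2.** *Assume (4), and put $Z_{ij}=z_i(\alpha(\gamma'_j))$, where the $\gamma'_j$ are the modes of $\omega'$. Then $Z$ is real and rapid,*

$$PZ=ZP',\tag{11}$$

*and the matrices*

$$R'=(1-Z^TZ)P',\qquad R=(1-ZZ^T)P\tag{12}$$

*are summable.*

*Proof.* The matrix $Z$ is real because $\gamma_i$ and $\alpha(\gamma_j')$ are self-adjoint. It is rapid by (2), because odd operators with disjoint supports anticommute.

Suppose $Pf=0$ and $P'g=g$, so that $P'\bar g=0$. Then both $\gamma(f)$ and $\alpha(\gamma'(g))^\dagger$ annihilate the state $\Omega$. It follows that

$$2\langle f,Zg\rangle=\Omega(\{\gamma(f)^\dagger,\alpha(\gamma'(g))\})=0.$$

Thus $(1-P)ZP'=0$. Complex conjugation gives $PZ(1-P')=0$, and (11) follows.

By (11), $R'=P'-Z^TPZ$. Take indices $j,l$ at sites $x,y$, and expand $\alpha(\gamma'_j)=\sum_rA_r$ and $\alpha(\gamma_l')=\sum_{r'}B_{r'}$ as in (2). Then $2R'_{jl}$ is the sum over $r,r'$ of the differences on the left of (9). Let $Q(r,r')$ denote a polynomial that may change from line to line.

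Every term is bounded by $a(r)a(r')Q(r,r')$. The terms with $r+r'\ge|x-y|/2$ therefore add up to a rapid function of $x-y$.

For the remaining terms, the supports are at least $|x-y|/2$ apart, and we use Lemma 1. The contributions of $\epsilon_{XY}$ again add up to a rapid function. By the Cauchy–Schwarz inequality,

$$g^2\le Q(r,r')\sum_{|u|\le r+r'}\|P_{x-y+u}\|^2 .$$

Since $P(k)$ is bounded, $\sum_n\|P_n\|^2<\infty$. The sum of the right side over $x-y$ is thus polynomially bounded in $r,r'$, and the weights $a(r)a(r')$ make the total finite. Hence $R'$ is summable.

Exchanging the two states and replacing $\alpha$ by $\alpha^{-1}$ replaces $Z$ by $Z^T$. This gives the claim for $R$. ∎

Now suppose the states are translation-equivalent. Then $Z$, $R$ and $R'$ are translation invariant and have continuous symbols, and the symbol of $Z^T$ is $Z(k)^\dagger$. By (11), $\operatorname{tr}(Z^\dagger ZP')=\operatorname{tr}(ZZ^\dagger P)$. Therefore

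$$\operatorname{tr}P'(k)-\operatorname{tr}P(k)=\operatorname{tr}R'(k)-\operatorname{tr}R(k)$$

almost everywhere. The left side is an integer and the right side is continuous, so both are constant. Thus $\nu'-\nu$ is constant and odd, and hence zero. By (5), $J_n'=J_n$.

### B. Method of plane waves

Assume (4) for regular states. A rapid matrix acts on bounded functions, and we apply $Z$ to the zero modes $e^{ik\cdot x}u$, where $k\in\Sigma\in\mathcal S'$ and $u\in V'_\Sigma(k)$.

**Step 1: $Z^TZ$ fixes every zero mode.** Fix $x$, and let

$$D(k)=\sum_y(1-Z^TZ)_{xy}\,e^{ik\cdot y}.$$

This function is continuous. Since $R'$ is summable, $D(k)P'(k)$ also agrees almost everywhere with a continuous function. By (R2), so does $\theta_\Sigma D\,\Pi'_\Sigma$ near $\Sigma$. This forces $D\,\Pi_\Sigma'=0$ on $\Sigma$, which is the claim. In the same way, $ZZ^T$ fixes the zero modes of $\omega$.

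**Step 2: decomposition by momentum transfer.** We use the hull construction familiar from disordered systems [19]. Let $(T^xZ)_{yy'}=Z_{y+x,y'+x}$, and let $\mathcal X$ be the closure of these translates under entrywise convergence. It is compact and metrizable, so it carries a $T$-invariant probability measure.

By dominated convergence, every element of $\mathcal X$ satisfies the conclusions of Lemma 2 with the same bounds. Step 1 thus applies to every element. From now on $Z$ denotes a point of $\mathcal X$.

Define functions on $\mathcal X$ by $z_r(Z)=Z_{0,-r}$, so that $Z_{xy}=z_{x-y}(T^xZ)$. The spectral theorem writes $L^2(\mathcal X)$ as a direct integral over $q\in\mathbb T^d$, with respect to a probability measure $\mu$, in which composition with $T^x$ acts as $e^{iq\cdot x}$. Let $z_r(q)$ be the components of $z_r$.

Since $\sum_r\int\|z_r(q)\|\,d\mu<\infty$, the function

$$Z(k;q)=\sum_rz_r(q)e^{-ik\cdot r}$$

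is continuous in $k$ for $\mu$-almost every $q$. The $(0,-r)$ entry of (11) reads

$$\sum_nP_n\,z_{r-n}\circ T^{-n}=\sum_nz_{r-n}P_n'.$$

Taking components and Fourier transforming in $r$, we find for $\mu$-almost every $q$

$$P(k+q)\,Z(k;q)=Z(k;q)\,P'(k)\quad\text{for almost every }k.\tag{13}$$

**Step 3: only translations between sheets contribute.** Fix such a $q$ and a sheet $\Sigma\in\mathcal S'$. Put $M(k)=Z(k;q)\Pi'_\Sigma(k)$. By (13) and (R2), near $\Sigma$,

$$P(k+q)M(k)=\theta_\Sigma(k)M(k).\tag{14}$$

By the identity theorem, two compact connected analytic hypersurfaces either coincide or intersect in a nowhere dense subset of each. Hence, for $k$ in a dense open subset of $\Sigma$, every sheet of $\mathcal S$ through $k+q$ coincides with $\Sigma+q$ as a set.

At such a point, (R3) shows that $P(\,\cdot+q)$ has one-sided limits $P_\pm$, with

$$P_+-P_-=\Pi_+-\Pi_-.$$

Here $\Pi_+=\Pi_{\Sigma+q}(k+q)$, and $\Pi_-$ belongs to the same hypersurface with the opposite side. Each is understood to be zero if its sheet is not in $\mathcal S$.

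Equation (14) gives $P_+M=M$ and $P_-M=0$, so $(\Pi_+-\Pi_-)M=M$. By (R1), this implies $\Pi_+M=M$. Continuity extends the conclusion to all of $\Sigma$:

$$M(k)=\Pi_{\Sigma+q}(k+q)\,M(k),\qquad k\in\Sigma .\tag{15}$$

In particular, $M$ vanishes on $\Sigma$ unless $\Sigma+q\in\mathcal S$. By (R4), only finitely many $q$ satisfy this condition.

**Step 4: the bundle isomorphism.** The image of a zero mode under $Z$ is

$$x\mapsto e^{ik\cdot x}\,w(T^xZ),\qquad w=\sum_re^{-ik\cdot r}z_ru .$$

The components of $w$ are $Z(k;q)u$. By (15), $w$ is a finite sum of eigenfunctions $w_q$ of the translations, and $w_q$ takes values in $V_{\Sigma+q}(k+q)$. For almost every $Z$, therefore,

$$Z\big(e^{ik\cdot x}u\big)=\sum_{q:\ \Sigma+q\in\mathcal S}e^{i(k+q)\cdot x}\,w_q(Z).\tag{16}$$

Each $w_q$ is obtained from the series for $w$ by projecting every $z_r$ onto an eigenspace. The projected series converges absolutely for almost every $Z$, so $w_q(Z)$ is continuous in $k$ and linear in $u$. Using a countable dense set of pairs $(k,u)$, we may thus take the null set in (16) independent of $\Sigma$, $k$ and $u$.

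The same argument applies to $Z^T$. Choose one $Z$ for which both conclusions hold. Plane waves with distinct momenta are linearly independent, so for any sheet $\Sigma$ we may regard the fibres (6) as spaces of sums of plane waves.

By (16), $Z$ is a continuous bundle map $\mathcal V'_\Sigma\to\mathcal V_\Sigma$, and $Z^T$ is a map in the other direction. By Step 1 they are inverse to each other. This proves necessity in (ii).

Under translation-equivalence, $\mathcal X$ is a single point and only $q=0$ occurs. The same maps then give $\mathcal S=\mathcal S'$ and $V_\Sigma\cong V'_\Sigma$, which is necessity in (i).

### C. Direct construction of the quench

Assume the criterion in (ii). Choose a representative $\Sigma$ of each translation class of sheets that meets $\mathcal S$. By (R4), the classes come in distinct conjugate pairs. We make the choices below for one member of each pair, and use their complex conjugates for the other.

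Formula (6) extends $\mathcal V_\Sigma$ and $\mathcal V'_\Sigma$ to a thin collar of $\Sigma$. The collar retracts onto $\Sigma$, so the two bundles are isomorphic over it. By smoothing and polar decomposition, we obtain a smooth unitary isomorphism $\iota_\Sigma:\mathcal V'_\Sigma\to\mathcal V_\Sigma$.

Let $L_\Sigma$ send a square-integrable section of $\mathcal V_\Sigma$ over the collar to the one-particle wave function that has its $q$-component at momentum $k+q$. By (R1), these maps are isometries with mutually orthogonal ranges. By (R2), $PL_\Sigma=L_\Sigma\theta_\Sigma$. Define $L'_\Sigma$ in the same way.

Take a smooth function $\vartheta_\Sigma$ with values in $[0,\pi/2]$, equal to $0$ near $\Sigma$ and to $\pi/2$ near the edge of the collar. Set

$$Z=\sum_{\text{classes}}L_\Sigma\,(\cos\vartheta_\Sigma)\,\iota_\Sigma\,L_\Sigma'^\dagger .$$

This matrix is real and satisfies (11). It is rapid, being a finite sum of smooth Fourier multipliers times phases $e^{i(q-q')\cdot x}$. Translating each $\vartheta_\Sigma$ to the other sheets of its class, we have

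$$N':=(1-Z^TZ)^{1/2}=1-\sum_{\Sigma\in\mathcal S'}(1-\sin\vartheta_\Sigma)\,\Pi'_\Sigma .$$

This is a smooth multiplier that commutes with $P'$. It annihilates $\Pi'_\Sigma$ near $\Sigma$, so $N'P'$ is smooth by (R3). The same holds for $N=(1-ZZ^T)^{1/2}$ and $P$.

It remains to turn $Z$ into a quench. We use a dilation followed by the rotation trick of K-theory. A pure quasifree state is equivalently described by $K=i(2P-1)$, which is real and antisymmetric with $K^2=-1$. Put

$$S=\frac1{\sqrt2}\begin{pmatrix}N'\\N'K'\end{pmatrix},\qquad K_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad W=\begin{pmatrix}Z\\S\end{pmatrix}.$$

The matrix $K_0$ describes a product state of ancillas. One checks that $S^TS=N'^2$ and $SK'=K_0S$. Hence $W$ is real and rapid, and

$$W^TW=1,\qquad WK'=\tilde KW,\qquad\text{where }\tilde K=K\oplus K_0 .$$

Add $s'$ further empty modes per site, described by an on-site matrix $K_{\rm v}$, where $s'$ is the number of modes of $\omega'$. The rotation

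$$O=\exp\left[\frac\pi2\begin{pmatrix}0&-W^T\\W&0\end{pmatrix}\right]=\begin{pmatrix}0&-W^T\\W&1-WW^T\end{pmatrix}$$

is a quadratic quench with rapid couplings, and $\gamma(f)\mapsto\gamma(Of)$ is local. Multiplying out gives

$$O^T(K_{\rm v}\oplus\tilde K)\,O=K'\oplus K_1,\qquad K_1=WK_{\rm v}W^T+\tilde K-WK'W^T .$$

The last two terms of $K_1$ combine to

$$\tilde K-WK'W^T=\begin{pmatrix}KN^2&-ZS^TK_0\\-K_0SZ^T&K_0(1-SS^T)\end{pmatrix},$$

and every block is rapid. So $K_1$ is rapid. It describes the unique ground state of the gapped quadratic Hamiltonian with $h=-iK_1$, and this state is short-range by the remark after Lemma 1.

We have established (4), which proves sufficiency in (ii). For (i), treat each sheet separately instead of grouping translates. Every matrix in the construction is then translation invariant.

### D. The gap of interacting models

We first show that $P(k)$ is Lipschitz with constant of order $v/\Delta$. The method is energy filtering, as in Ref. [16], with a three-lines estimate that avoids a logarithmic loss. Constants $C$ depend only on $c,d,s$.

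Let $G(t)$ be the translation average of the matrix $\frac12\omega(\{\gamma_i,\tau_t(\gamma_j)\})$, where $\omega$ now denotes the interacting ground state. The Cauchy–Schwarz inequality for the positive form $\frac12\omega(\{A^\dagger,B\})$ gives $\|G(k,t)\|\le1$. We claim that, for every unit vector $e$,

$$\|\partial_eG(k,t)\|\le Cv|t| .\tag{17}$$

For $v|t|\le1$, this follows by differentiating the Fourier series and using (7).

For $v|t|>1$, the function $\zeta\mapsto G(k+\zeta e,t)$ is analytic in the strip $|\operatorname{Im}\zeta|\le\frac12$, where (7) bounds it by $Ce^{v|t|}$. On the real axis it is bounded by $1$. The three-lines theorem bounds it by a constant for $|\operatorname{Im}\zeta|\le1/(2v|t|)$, and Cauchy's estimate gives (17).

The gap assumption implies that $G(t)=\int e^{iEt}d\rho(E)$, with $\rho$ supported in $|E|\ge\Delta$. The positive frequencies have total weight $P$, and the negative ones have weight $P^T=1-P$.

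Choose a smooth even cutoff $\chi$, supported in $(-1,1)$ and equal to $1$ near zero. Define the Schwartz function $F$ by

$$\operatorname{sgn}(E)\,[\chi(E/2)-\chi(E)]=\int F(t)e^{iEt}dt .$$

Summing the dyadic dilates of this function gives, entry by entry,

$$2P-1=\sum_{m\ge0}\int F(t)\,G\big(t/(2^m\Delta)\big)\,dt .$$

By (17), the $m$th term has Lipschitz constant at most $C2^{-m}v/\Delta$. Hence $\|\partial_eP(k)\|\le Cv/\Delta$.

Now compare $\nu$ with $\tilde\nu=\operatorname{tr}(3P^2-2P^3)-s$. For $0\le\lambda\le1$ we have $|\lambda-3\lambda^2+2\lambda^3|\le\lambda(1-\lambda)$, and therefore

$$\int|\nu-\tilde\nu|\,dk\le\eta .$$

Moreover, $\partial_e\tilde\nu=6\operatorname{tr}[P(1-P)\,\partial_eP]$, so

$$\int|\partial_e\tilde\nu|\,dk\le Cv\eta/\Delta .$$

Insert $\nu=(\nu-\tilde\nu)+\tilde\nu$ in (5), and integrate the second term by parts along $e=n/|n|$. This proves (8).

For optimality, take the period-two chain

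$$H=\sum_x\big[\,ib^\dagger_{x+1}b_x-ib^\dagger_xb_{x+1}+\Delta(-1)^xb_x^\dagger b_x\big].$$

Its gap is $\Delta$, and the constants in (7) are uniform for $\Delta\le1$. Its momentum distribution is $\frac12-\sin k/\sqrt{4\sin^2k+\Delta^2}$. This gives

$$\eta=\frac{\Delta}{2\sqrt{4+\Delta^2}},\qquad \lim_{\Delta\to0}|J_1|=\frac1\pi .$$

Thus $\Delta|J_1|/\eta\to4/\pi$, and (8) is attained up to a constant factor. This completes the proof of the main result. ∎

### E. Consequences for inversion symmetry and mean-field approximations

Suppose a regular state $\omega$ in $d\ge2$ can be brought to an inversion-symmetric state $(\omega\otimes\varphi)\circ\alpha$, which need not be quasifree. Then the local automorphism $\alpha I\alpha^{-1}I$ makes $\omega$ equivalent to $\omega\circ I$. By (ii), inversion must permute the translation classes of the sheets of $\omega$.

Consequently, **a band with a single closed Fermi pocket can be made inversion symmetric by a local unitary if and only if the pocket has a centre of symmetry.** If it has one, a momentum shift suffices.

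An example is the triangular lattice with staggered flux,

$$\varepsilon(k)=-2\sum_{m=1}^3\cos(k\cdot a_m+\phi),\qquad a_1+a_2+a_3=0,\quad 0<\phi<\pi/3 .$$

At small filling its Fermi surface is an oval around $k=0$. Threefold symmetry would force any centre of symmetry to lie at the origin. However,

$$\varepsilon(k)-\varepsilon(-k)=-16\sin\phi\prod_m\sin(k\cdot a_m/2)$$

does not vanish identically on the oval. No local unitary can therefore remove the inversion asymmetry of this ground state. Part (ii) also shows that different small fillings of this band lie in different phases, even when charge conservation and translation symmetry are both abandoned.

Part (iii) quantifies the failure of the generalized Hartree–Fock approximation discussed in Ref. [3]. Consider a gapped interacting ground state with $J_n\ne0$. The quasifree state with the same translation-averaged two-point function is necessarily mixed. Every translation-invariant pure quasifree trial state, with projection $P_{\rm HF}$, obeys

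$$\int\|P(k)-P_{\rm HF}(k)\|_1\,dk\ \ge\ \eta\ \ge\ \frac{2|J_n|}{1+Cv/(|n|\Delta)} .$$

The first inequality holds because the trace distance is at least the total distance of the eigenvalues of $P(k)$ from $\{0,1\}$.

Finally, a mean-field state is often improved by dressing it with an interacting local unitary, as in a unitary coupled-cluster ansatz. If one interacting state is obtained in this way from two regular reference states, the references are equivalent. Their Fermi surface data (6) are therefore a property of the interacting state itself. If the dressings are translation invariant, so are the values of $J_n$ in the reference. A reference with the wrong Fermi surface cannot be corrected exactly by any local dressing.
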